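\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\numberwithin{equation}{section}

\begin{document}
\title[Degenerations of Ricci-flat Calabi-Yau manifolds]{A direct proof of the Rong-Zhang theorem on degenerations of Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rong and Zhang \cite{RZ2} identified the Gromov-Hausdorff limit of the Ricci-flat K\"ahler metrics along a smoothing of a Calabi-Yau variety. We give a simpler proof. The convergence and the dimension bound follow from volume comparison and one integration by parts, with no structure theory of limit spaces. The statement on tangent cones follows from $\varepsilon$-regularity and normality, with no partial $C^0$-estimate.
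\end{abstract}

\maketitle

\section{Introduction}

A projective manifold is called Calabi-Yau if its canonical bundle is trivial. By Yau's theorem \cite{Ya}, each of its K\"ahler classes contains exactly one Ricci-flat K\"ahler form. This note concerns the behavior of these metrics when the manifold acquires canonical singularities.

A \emph{degeneration of Calabi-Yau manifolds} is a proper flat morphism $\pi:\mathcal M\to\Delta$ from an $(n+1)$-dimensional variety to a disc, such that $M_t=\pi^{-1}(t)$ is a projective manifold for $t\neq0$, $M_0$ is a singular projective variety, and $\mathcal K_{\mathcal M/\Delta}$ is trivial away from $M_0$. A \emph{Calabi-Yau variety} is a normal Gorenstein projective variety whose singularities are canonical and whose canonical sheaf is trivial. We prove the main theorem of \cite{RZ2}.

\begin{theorem}[Rong-Zhang]\label{main}
Let $\pi:\mathcal M\to\Delta$ be a degeneration of Calabi-Yau manifolds with $\mathcal K_{\mathcal M/\Delta}\cong\mathcal O_{\mathcal M}$, whose central fibre $M_0$ is a Calabi-Yau variety of dimension $n\geq2$ with singular set $S$. Let $\mathcal L$ be an ample line bundle on $\mathcal M$, and for $t\neq0$ let $\tilde g_t$ be the Ricci-flat K\"ahler metric on $M_t$ with K\"ahler form $\tilde\omega_t\in c_1(\mathcal L)|_{M_t}$. Then there is a Ricci-flat K\"ahler metric $g$ on $M_0\setminus S$ such that the completion $(X,d_X)$ of $(M_0\setminus S,d_g)$ has the following properties.
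\begin{enumerate}
\item $(M_t,\tilde g_t)$ converges to $(X,d_X)$ in the Gromov-Hausdorff sense as $t\to0$.
\item $Z=X\setminus(M_0\setminus S)$ is closed, of Hausdorff dimension at most $2n-2$.
\item No tangent cone of $X$ at a point of $Z$ is isometric to $\mathbb R^{2n}$.
\end{enumerate}
\end{theorem}

In the earlier paper \cite{RZ1}, Rong and Zhang bounded the diameters and proved smooth convergence away from $S$, but needed a crepant resolution of $M_0$ to identify the global limit. Those estimates are the starting point both of \cite{RZ2} and of this note. The problem they leave open is to control the part of $M_t$ near $S$, which might provide short cuts.

The argument of \cite{RZ2} passes to a subsequential limit and applies the Cheeger-Colding structure theory \cite{CC1} to it. It embeds $M_0\setminus S$ in this limit, constructs a map in the other direction by harmonic map estimates, proves density by computing volumes, and concludes with the connectedness theorem of \cite[Section 3]{CC2}. This exhibits $Z$ as the union of the metric singular set and an analytic subset $E$ of the metric regular set. Assertion (3) amounts to $E=\emptyset$, which is not argued in the arXiv text of \cite{RZ2}. The known general route to the equality of the metric and algebraic singular sets is the partial $C^0$-estimate of Donaldson and Sun \cite{DS}.

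We work instead on the manifolds $M_t$, with one explicit function $\rho$ that blows up along $S$ and has uniformly bounded Dirichlet energy. By volume comparison, $\rho$ stays bounded along a typical minimal geodesic. Such a geodesic therefore remains in the region of smooth convergence, and this gives (1). The same inequality, summed over dyadic scales, gives (2). For (3) we use the $\varepsilon$-regularity theorem, our only input about limit spaces. Near a smooth point of $X$, a K\"ahler potential is strictly plurisubharmonic and is constant on the fibres of the natural map $X\to M_0$. So these fibres are discrete there, and normality makes the map a local isomorphism.

Several of these ideas have precedents. Closest to our proof of (1) is the work of Song, Tian and Zhang \cite[Section 2]{STZ} on collapsing metrics. They keep geodesics away from a subvariety by combining cut-off functions of small energy (cf.\ \cite{So}), the coarea formula and a lemma of Gromov. Datar \cite[Section 3]{Da} had used Gromov's lemma and $\varepsilon$-dense compact sets for conical metrics, and Lakzian \cite{La} treats conifolds by intrinsic flat convergence. Here the function $\rho$ replaces the cut-offs, the separating hypersurfaces and the volume estimate near $S$. Its energy bound is a familiar computation in pluripotential theory. The proof of (2) adapts the classical dimension bound for sets of zero capacity \cite[Section 4.7]{EG}, and the last step in (3) is the usual proof of a case of Zariski's main theorem. We do not reprove the further fact, due to \cite{DS}, that $X$ is homeomorphic to $M_0$.

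\section{Proof of Theorem \ref{main}}

After shrinking $\Delta$, a power $\mathcal L^m$ embeds $\mathcal M$ in $\mathbb{CP}^N\times\Delta$ over $\Delta$. Put $\omega_t=\frac1m\omega_{FS}|_{M_t}$ and $Y=M_0\setminus S$. The manifold $Y$ is connected, and $\pi$ is a submersion along it. Hence there is a diffeomorphism $(p,t)\mapsto F_t(p)\in M_t$, with $F_0=\mathrm{id}$, from a neighborhood of $Y\times\{0\}$ in $Y\times\Delta$ onto a neighborhood of $Y$ in $\mathcal M$. On any compact subset of $Y$, the map $F_t$ is defined for all small $t$.

We write $d_t$, $B_t(x,r)$ and $|A|$ for distance, open balls and volume in $(M_t,\tilde g_t)$, $t\ne0$. Gradients and integrals on $M_t$ also refer to $\tilde g_t$. The volume $V=|M_t|$ does not depend on $t$. The letter $C$ denotes constants independent of $t$ and of the points, radii and levels chosen below. We quote four results.

\smallskip
\noindent\textbf{(A) Convergence away from $S$} \cite[Theorem 1.4, Lemmas 3.1 and 3.2]{RZ1}. For small $t\neq0$ we have $\operatorname{diam}(M_t,\tilde g_t)<D$, with $D$ fixed, and $\omega_t\leq C\tilde\omega_t$. As $t\to0$, $F_t^*\tilde g_t$ converges smoothly on compact subsets of $Y$ to the Ricci-flat K\"ahler metric $g$ of \cite{EGZ}. Its K\"ahler form is $\omega=\omega_0+\ddbar\varphi_0$, where $\varphi_0$ is smooth and bounded on $Y$. In particular $\omega_0\leq C\omega$.

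\smallskip
\noindent\textbf{(B) Volume comparison.} By the Bishop-Gromov theorem, $|B_t(x,r)|\leq Cr^{2n}$ for all $r$, and $|B_t(x,r)|\geq V(r/D)^{2n}$ for $r\leq D$. Almost every pair $y_1,y_2\in M_t$ is joined by a unique minimal geodesic $\gamma_{y_1y_2}$. For open sets $A_1,A_2\subset B_t(x,R)$ and a Borel function $h\geq0$, the segment inequality \cite[Theorem 2.11]{CC0} states that
\[
\int_{A_1\times A_2}\Big(\int_{\gamma_{y_1y_2}}h\Big)\leq C R\,(|A_1|+|A_2|)\int_{B_t(x,2R)}h .
\]
This too is only volume comparison. Parametrize geodesics by $[0,1]$. For $\tau\geq\frac12$ the map $y_2\mapsto\gamma_{y_1y_2}(\tau)$ is injective off the cut locus of $y_1$, with Jacobian at least $2^{-2n}$, and for $\tau\leq\frac12$ one exchanges $y_1$ and $y_2$.

If $A_1,A_2\subset B_t(x,R)$ are balls of radius at least $r$, where $r\leq D$, these inequalities and Cauchy-Schwarz give
\begin{equation}\label{seg}
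\frac1{|A_1||A_2|}\int_{A_1\times A_2}\Big(\int_{\gamma_{y_1y_2}}h\Big)\leq C\,\frac{R^{n+1}}{r^{2n}}\,\|h\|_{L^2(B_t(x,2R))}.
\end{equation}

The remaining two results are used only for assertion (3).

\smallskip
\noindent\textbf{(C) $\varepsilon$-regularity} (Anderson \cite{An} and Colding \cite{Co}; see \cite[Section 7]{CC1}). Let $X$ be a Gromov-Hausdorff limit of closed Ricci-flat $2n$-manifolds of bounded diameter and fixed volume. If some tangent cone at $x\in X$ is $\mathbb R^{2n}$, then a neighborhood of $x$ is a smooth manifold on which $d_X$ is locally the distance of a smooth Riemannian metric.

\smallskip
\noindent\textbf{(D) Extension on normal spaces.} A bounded holomorphic (resp.\ plurisubharmonic) function on the smooth locus of a normal complex space extends to such a function on the whole space; see \cite{GR} or \cite[Th\'eor\`eme 1.7]{De} for the plurisubharmonic case. Bounded plurisubharmonic functions on complex spaces remain plurisubharmonic under holomorphic pull-back (cf.\ \cite[Theorem 5.3.1]{FN}).

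\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be the metric in (A), and let $X$ be the completion of $(Y,d_g)$.

\begin{lemma}\label{energy}
There is a continuous function $\rho:\mathcal M\to[0,\infty]$, infinite exactly on $S$ and smooth elsewhere, such that $\int_{M_t}|\nabla\rho|^2\leq C$ for small $t\neq0$.
\end{lemma}

\begin{proof}
Let $S\subset\mathbb{CP}^N$ be the common zero set of finitely many homogeneous polynomials $s_i$ of the same degree $\ell$. Define
\[
\psi([z],t)=\log\Big(|t|^2+|z|^{-2\ell}\sum_i|s_i(z)|^2\Big)-c,\qquad \rho=\log(-\psi),
\]
where the constant $c$ is chosen so that $\psi\leq-1$. For fixed $t\neq0$, the function $\psi+c+\ell\log|z|^2$ is the logarithm of a sum of squared moduli of polynomials in $z$, so it is plurisubharmonic. Hence $\ddbar\psi\geq-C\omega_t$ on $M_t$, and (A) gives $\Delta_{\tilde g_t}\psi\geq-C$. Integrating by parts,
\[
\int_{M_t}|\nabla\rho|^2=\int_{M_t}\frac{|\nabla\psi|^2}{\psi^2}=\int_{M_t}\frac{-\Delta_{\tilde g_t}\psi}{|\psi|}\leq CV. \qedhere
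\]
\end{proof}

The sets $K_a=M_0\cap\{\rho\leq a\}$ are compact subsets of $Y$. For fixed $a$ and small $t$,
\begin{equation}\label{level}
M_t\cap\{\rho\leq a\}\subset F_t(K_{a+1}).
\end{equation}
Indeed, let $y_i\in M_{t_i}$ with $\rho(y_i)\leq a$ and $t_i\to0$. Since $\pi$ is proper, a subsequence converges to some $p\in K_a$. Along it, eventually $y_i=F_{t_i}(p_i)$ with $p_i\to p$, and so $p_i\in K_{a+1}$.

Call $r\in(0,D)$ \emph{admissible} for $p\in Y$ if the closed $g$-ball of radius $2r$ about $p$ is compact. All small $r$ are admissible. For such $r$ and small $t$,
\begin{equation}\label{balls}
F_t(B_g(p,r/2))\subset B_t(F_t(p),r)\subset F_t(B_g(p,2r)).
\end{equation}
This holds because $F_t$ changes the lengths of curves in that compact ball by a factor $1+o(1)$. For the second inclusion, follow a curve from $F_t(p)$ until it first leaves $F_t(B_g(p,2r))$.

\begin{lemma}\label{dist}
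\begin{enumerate}
\item[(i)] For small $t$, the mean of $\rho$ over $M_t$ is at most $C$.
\item[(ii)] For each $\varepsilon>0$ there is a compact set $K\subset Y$ such that $F_t(K)$ is $\varepsilon$-dense in $M_t$ for all small $t$.
\item[(iii)] As $t\to0$, $d_t(F_t(p),F_t(q))\to d_g(p,q)$ uniformly for $p,q$ in any compact subset of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in Y$ and an admissible $r$, and put $A_1=B_t(F_t(p),r)$. By \eqref{balls}, $\rho$ is bounded on $A_1$ uniformly for small $t$. Moreover,
\[
\max_{\gamma_{y_1y_2}}\rho\leq\rho(y_1)+\int_{\gamma_{y_1y_2}}|\nabla\rho| .
\]
Apply \eqref{seg} with $R=D$ and $h=|\nabla\rho|$. By Lemma \ref{energy} there is a number $a=a(p,r)$ such that, for all small $t$ and every ball $A_2\subset M_t$ of radius at least $r$,
\begin{equation}\label{key}
\frac1{|A_1||A_2|}\int_{A_1\times A_2}\ \max_{\gamma_{y_1y_2}}\rho\ \leq a .
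\end{equation}
Taking $A_2=M_t$, for one fixed choice of $p$ and $r$, proves (i).

Now take $A_2=B_t(y,r)$ with $y\in M_t$ arbitrary. By \eqref{key} and \eqref{level}, some minimal geodesic $\gamma$ from $A_1$ to $A_2$ lies in $F_t(K_{a+1})$. In particular $F_t(K_{a+1})$ is $r$-dense in $M_t$, which proves (ii).

For (iii), let $y=F_t(q)$ and let $r$ be admissible for $q$ as well. By \eqref{balls}, the curve $F_t^{-1}(\gamma)$ joins $B_g(p,2r)$ to $B_g(q,2r)$. It lies in the fixed compact set $K_{a+1}$, so (A) gives
\[
d_g(p,q)\leq4r+(1+o(1))\big(d_t(F_t(p),F_t(q))+2r\big).
\]
Letting $t\to0$ and then $r\to0$, we get $d_g(p,q)\leq\liminf d_t(F_t(p),F_t(q))$. Applying $F_t$ to an almost shortest curve from $p$ to $q$ in $Y$ gives $\limsup d_t(F_t(p),F_t(q))\leq d_g(p,q)$. For uniformity, cover the compact set by finitely many balls $B_g(p_i,r_i/2)$ with admissible $r_i<\varepsilon$. By \eqref{balls}, for small $t$, replacing a point by the center of its ball changes either distance by at most $\varepsilon$.
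\end{proof}

Take $\varepsilon$ and $K$ as in (ii). For any $q\in Y$, part (iii) applied to $K\cup\{q\}$ gives $d_g(q,K)\leq\varepsilon$. Thus every point of $X$ is within $\varepsilon$ of $K$. As $\varepsilon$ is arbitrary, $X$ is compact. Again by (iii),
\[
d_{GH}(M_t,X)\leq2\varepsilon+d_{GH}\big((F_t(K),d_t),(K,d_g)\big)=2\varepsilon+o(1).
\]
This proves assertion (1).

Since $\omega_0\leq C\omega$, the inclusion $Y\subset\mathbb{CP}^N$ is Lipschitz for $d_g$. It therefore extends to a Lipschitz map $f:X\to M_0\subset\mathbb{CP}^N$. Suppose that $f(x)\in Y$, and let $p_i\in Y$ converge to $x$ in $X$. Then $p_i=f(p_i)\to f(x)$ in the manifold $Y$, hence for $d_g$, and so $x=f(x)\in Y$. Consequently
\begin{equation}\label{Z}
Z=f^{-1}(S),
\end{equation}
and $Z$ is closed. The next lemma completes the proof of assertion (2).

\begin{lemma}\label{dim}
The Hausdorff dimension of $Z$ is at most $2n-2$.
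\end{lemma}

\begin{proof}
By Lemma \ref{energy} and (A), $\nu(A)=\int_{A\cap Y}|\nabla\rho|_g^2\,dv_g$ is a finite Borel measure on $X$. Put $r_j=2^{-j}D$. We claim that
\begin{equation}\label{div}
\sum_{j\geq0}r_j^{1-n}\,\nu(B_X(x,4r_j))^{1/2}=\infty\qquad\text{for every }x\in Z.
\end{equation}
Given a large number $a$, choose $k\geq1$ with $d_X(x,K_{a+1})>3r_k$, and then $p\in Y$ with $d_X(x,p)<r_k$. Let $u_j$ be the mean of $u=\min(\rho,a)$ over $B_t(F_t(p),r_j)$, where $t$ is small. Then $u_0\leq C$ by Lemma \ref{dist}(i), while $u_k=a$ by \eqref{level} and Lemma \ref{dist}(iii). The variation of $u$ along a curve is at most the integral of $h=|\nabla\rho|\,1_{\{\rho<a\}}$. So \eqref{seg}, applied to consecutive balls, gives
\[
a-C\leq\sum_{j<k}|u_{j+1}-u_j|\leq C\sum_{j<k}r_j^{1-n}\,\|h\|_{L^2(B_t(F_t(p),2r_j))}.
\]
Again by \eqref{level} and Lemma \ref{dist}(iii), the part of $B_t(F_t(p),2r_j)$ where $h\neq0$ lies in $F_t(K_{a+1}\cap B_X(x,4r_j))$. Letting $t\to0$ and using (A), we obtain
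\[
a-C\leq C\sum_{j<k}r_j^{1-n}\,\nu(B_X(x,4r_j))^{1/2}.
\]
The constants do not depend on $a$, so \eqref{div} follows.

Let $s>2n-2$. Since $\sum_j r_j^{1-n+s/2}<\infty$, \eqref{div} shows that each $x\in Z$ has arbitrarily small radii $r$ with $\nu(B_X(x,r))>r^s$. Among all such balls of radius less than a given $\delta$, Vitali's covering lemma selects a countable disjoint family $B_X(x_i,\tau_i)$ for which the balls $B_X(x_i,5\tau_i)$ cover $Z$. We have $\sum_i\tau_i^s\leq\nu(X)$ regardless of $\delta$, and so $\mathcal H^s(Z)<\infty$.
\end{proof}

\begin{lemma}\label{reg}
If $X$ is a smooth Riemannian manifold near $x$, then $x\in Y$.
\end{lemma}

\begin{proof}
Let $U$ be a small coordinate neighborhood of $x$. We first show that $U$ is K\"ahler and that $f|_U$ is holomorphic. Local isometries are smooth, so the Riemannian structure of $U$ agrees with $g$ on $U\cap Y$. On this set the complex structure $J$ of $Y$ is orthogonal and parallel. In coordinates,
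\[
\partial_iJ=J\Gamma_i-\Gamma_iJ,
\]
where the Christoffel matrices $\Gamma_i$ are smooth on all of $U$. After shrinking $U$, the derivatives of $J$ are therefore bounded. Since $d_X$ is computed by curves in $Y$, $J$ extends to a locally Lipschitz tensor on $U$. By Lemma \ref{dim}, the equation holds almost everywhere in $U$, hence in the sense of distributions. Iterating it shows that $J$ is smooth and parallel on $U$. Thus $U$ is K\"ahler, and we still write $\omega$ for its K\"ahler form. The map $f|_U$ is Lipschitz and satisfies $\overline\partial f=0$ almost everywhere, so it is holomorphic. By \eqref{Z}, $U\cap Z$ is a nowhere dense analytic subset of $U$.

Next we show that $x$ is isolated in the fibre of $f$ over $y=f(x)$. Add $\varphi_0$ to a local potential of $\omega_0$ and apply (D). This gives a bounded plurisubharmonic function $w$ on a neighborhood of $y$ in $M_0$, with $\ddbar w=\omega$ off $S$. Shrink $U$ so that $w\circ f$ is defined on $U$ and $\omega=\ddbar v$ for a bounded smooth function $v$ on $U$. On $U\setminus Z$ the difference $w\circ f-v$ is bounded and pluriharmonic, so it extends pluriharmonically across the analytic set $U\cap Z$. Add this extension to $v$. The plurisubharmonic functions $v$ and $w\circ f$ now agree almost everywhere, and hence everywhere. In particular $v$ is constant on the analytic set $U\cap f^{-1}(y)$. Since $v$ is strictly plurisubharmonic, this set contains no holomorphic disc, so it is discrete.

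Finally we use normality. Choose a holomorphic coordinate ball $B\Subset U$ about $x$ with $\overline B\cap f^{-1}(y)=\{x\}$, and a connected open neighborhood $W$ of $y$ in $M_0$ disjoint from $f(\partial B)$. Put $U'=B\cap f^{-1}(W)$. The map $f:U'\to W$ is proper, so its image is analytic by Remmert's theorem. The image contains the nonempty open set $U'\cap Y$, and $W$ is irreducible because it is connected and normal. Hence $f(U')=W$, and by \eqref{Z}, $f$ maps $U'\cap Y$ biholomorphically onto $W\setminus S$. The inverse takes values in $B\subset\mathbb C^n$, so by (D) it extends to a holomorphic map $\sigma:W\to\mathbb C^n$. By continuity $\sigma\circ f=\mathrm{id}$ on $U'$. As $f(U')=W$, the map $f:U'\to W$ is biholomorphic. Thus $y\notin S$, and $x\in Y$ by \eqref{Z}.
\end{proof}

If some tangent cone at $x\in X$ is $\mathbb R^{2n}$, then $X$ is a smooth Riemannian manifold near $x$, by assertion (1) and (C). Lemma \ref{reg} gives $x\notin Z$. This is assertion (3), and the theorem is proved.
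\end{proof}

\begin{thebibliography}{EGZ}

\bibitem[An]{An} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.

\bibitem[CC0]{CC0} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem[CC1]{CC1} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below I}, J. Differential Geom. 46 (1997), 406--480.

\bibitem[CC2]{CC2} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below II}, J. Differential Geom. 54 (2000), 13--35.

\bibitem[Co]{Co} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997), 477--501.

\bibitem[Da]{Da} V. Datar, \emph{On convexity of the regular set of conical K\"ahler-Einstein metrics}, arXiv:1403.6219.

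\bibitem[De]{De} J.-P. Demailly, \emph{Mesures de Monge-Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines}, M\'em. Soc. Math. France 19 (1985).

\bibitem[DS]{DS} S. Donaldson, S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014), 63--106.

\bibitem[EG]{EG} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009), 607--639.

\bibitem[FN]{FN} J. E. Forn\ae ss, R. Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. 248 (1980), 47--72.

\bibitem[GR]{GR} H. Grauert, R. Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. 65 (1956), 175--194.

\bibitem[La]{La} S. Lakzian, \emph{Diameter controls and smooth convergence away from singular sets}, arXiv:1210.0957.

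\bibitem[RZ1]{RZ1} X. Rong, Y. Zhang, \emph{Continuity of extremal transitions and flops for Calabi-Yau manifolds}, with an appendix by M. Gross, J. Differential Geom. 89 (2011), 233--269; arXiv:1012.2940.

\bibitem[RZ2]{RZ2} X. Rong, Y. Zhang, \emph{Degenerations of Ricci-flat Calabi-Yau manifolds}, arXiv:1206.3636.

\bibitem[So]{So} J. Song, \emph{Riemannian geometry of K\"ahler-Einstein currents}, arXiv:1404.0445.

\bibitem[STZ]{STZ} J. Song, G. Tian, Z. Zhang, \emph{Collapsing behavior of Ricci-flat K\"ahler metrics and long time solutions of the K\"ahler-Ricci flow}, arXiv:1904.08345.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}
\end{document}
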